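\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Pairs of symmetric $\tau$ functions, Q4 and the discrete BKP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reflection symmetric solution of the discrete AKP equation is known to solve the discrete BKP equation.
We prove that the product of any two such solutions does so too.
This accounts for all nondegenerate product solutions whose factors can be translated independently,
and no third factor can be added. Likewise, the product of two KdV $\tau$ functions solves the whole BKP hierarchy.
We then treat Adler's equation Q4, which the known reductions of the symmetric discrete AKP system leave out.
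Q4 is shown to be generically equivalent to four symmetric discrete AKP systems for a pair of $\tau$ functions.
As a consequence, every nonsingular solution of Q4 can be written as $f/g$, where $fg$, $g^2+f^2$ and $g^2-f^2$
solve the same discrete BKP equation.

\begin{description}
\item[PACS numbers:] 02.30.Ik, 02.30.Ks, 05.45.Yv
\item[Keywords:] discrete AKP, discrete BKP, symmetric $\tau$ function, Q4, elliptic function
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

The Kadomtsev--Petviashvili (KP) hierarchies of types A and B are each generated by one lattice equation.
These are the discrete AKP (dAKP) equation \cite{Hirota,Miwa}
\begin{equation}\label{AKP}
\sum_{k=1}^3 (a_i-a_j)\,\tau_k\tau_{ij}=0
\end{equation}
and the discrete BKP (dBKP) equation \cite{Miwa}
\begin{equation}\label{BKP}
\rho_1\rho_2\rho_3\,\tau\tau_{123}+\sum_{k=1}^3\rho_k\,\tau_k\tau_{ij}=0,\qquad \rho_k\neq0 .
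\end{equation}
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
Subscripts on the lattice functions $\tau,f,g,u,U,\phi$ denote unit shifts of $n=(n_1,n_2,n_3)\in\mathbb Z^3$.
On other letters they are labels. Any dBKP equation with nonzero constant coefficients is a multiple of some
equation \eqref{BKP}. Miwa's parametrisation is
\begin{equation}\label{rho}
\rho_k=\frac{a_i-a_j}{a_i+a_j}.
\end{equation}

Li, Nijhoff, Sun and Zhang \cite{LNSZ} proved that a solution of \eqref{AKP} which is invariant under each reflection
$(n_k,a_k)\to(-n_k,-a_k)$ also solves \eqref{BKP} with \eqref{rho}.
They obtained an elliptic version, and they suggested that dBKP should be linked to the
Adler--Bobenko--Suris (ABS) equations \cite{ABS}.
Alexandrov \cite{Alex} proved the continuous counterpart, that a Korteweg--de Vries (KdV) $\tau$ function solves the
BKP hierarchy, and Zabrodin \cite{Zab} gave a Toda analogue.
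Shi and Feng \cite{SF} constructed Pfaffian solutions of the elliptic dBKP equation.

As for the ABS list, Wang, Zhang and Maruno \cite{WZM} derived its bilinear forms from the symmetric dAKP system,
except for Q2 and Q4. Atkinson \cite[Prop.~4.2]{Atk} showed that, up to a gauge factor, the $\tau$ function of
every ABS equation other than Q4 and A2 satisfies such a system.
Since A2 is equivalent to Q3$_{\delta=0}$, the case that remains is Adler's equation Q4 \cite{Adler},
the master equation of the list.

In this paper we extend the theorem of \cite{LNSZ} from one $\tau$ function to a pair $(f,g)$, in two ways.
\begin{itemize}
\item If $f$ and $g$ are any two symmetric dAKP $\tau$ functions, then $fg$ solves dBKP (Theorem \ref{T:prod}).
The case $g=1$ is the result of \cite{LNSZ}. The extension has a converse, and the number of factors is optimal
(Theorem \ref{T:conv}).
\item Q4 for $u=f/g$ is generically equivalent to four coupled symmetric dAKP systems (Theorem \ref{T:Q4A}),
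and then $fg$ and $g^2\pm f^2$ solve dBKP (Theorem \ref{T:Q4B}).
The latter holds for every nonsingular solution, with no soliton ansatz.
\end{itemize}
Both results come from reading \eqref{BKP} as a quadratic form on $\mathbb C^4$,
for which symmetric dAKP systems describe isotropic planes.

The product rule has precursors. Hao and Lou \cite{HL} found sums of KdV-type solutions that satisfy low-order
continuous BKP equations. Related factorisations are known for Schur $P$-functions of a sum of two staircases
\cite{Worley}, for Prym varieties of hyperelliptic curves \cite{Mumford}, and for Okada's Pfaffian \cite{Okada}.
The $\tau$ function that we use for Q4 is that of \cite{AN,Atk}.
The idea of turning three-term identities between face polynomials into bilinear equations is also taken from \cite{Atk}.
Our contribution there is to find such identities for Q4 and to connect them with dBKP.

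Sec.~\ref{sec-2} contains the product rule, its converse and its version for the hierarchy.
Explicit solutions, including elliptic ones, are listed in Sec.~\ref{sec-3}.
Sec.~\ref{sec-4} deals with Q4, and Sec.~\ref{sec-5} with open questions.

\section{Symmetric dAKP systems and dBKP}\label{sec-2}

To a function $f$ on $\mathbb Z^3$ we attach the vector
\[
X(f)=(X_0,X_1,X_2,X_3)=(ff_{123},\ f_1f_{23},\ f_2f_{13},\ f_3f_{12}).
\]
Then $X(fg)=X(f)\circ X(g)$, where $\circ$ is the componentwise product.
Introduce the nondegenerate symmetric form
\begin{equation}\label{form}
\langle X,Y\rangle=\rho_1\rho_2\rho_3X_0Y_0+\sum_{k=1}^3\rho_kX_kY_k .
\end{equation}
The product $fg$ solves \eqref{BKP} if and only if $\langle X(f),X(g)\rangle=0$ at every $n$.

\subsection{Products of symmetric $\tau$ functions}\label{sec-2-1}

Let $d,s\in\mathbb C^3$ with $s\ne0$ and $\sum_k d_ks_k=0$. By the \emph{symmetric dAKP system} with coefficients
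$(d,s)$ we mean
\begin{subequations}\label{S}
\begin{align}
A&\doteq d_1X_1+d_2X_2+d_3X_3=0,\label{S-a}\\
A_k&\doteq d_kX_0+s_iX_j-s_jX_i=0,\qquad k=1,2,3.\label{S-b}
\end{align}
\end{subequations}
We say that $f$ solves it if $X(f)$ does so at every $n$. For
\begin{equation}\label{rat}
d_k=a_i-a_j,\qquad s_k=a_i+a_j,
\end{equation}
the system consists of \eqref{AKP} and its three reflected forms.
It is therefore satisfied by every reflection symmetric dAKP $\tau$ function \cite[Sec.~2.1]{LNSZ}.

With $\bs x=(X_1,X_2,X_3)$, the system reads $d\cdot\bs x=0$, $X_0d+s\times\bs x=0$.
For each $X_0$ the second equation has a line of solutions, and they all satisfy the first.
So the solutions form a two-dimensional subspace $L(d,s)\subset\mathbb C^4$.
Conversely, take a plane with basis $X=(X_0,\bs x)$, $Y=(Y_0,\bs y)$ and Pl\"ucker coordinates
\begin{equation}\label{Pl}
d=\bs x\times\bs y,\qquad s=X_0\bs y-Y_0\bs x .
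\end{equation}
If $s\neq0$, then this plane is $L(d,s)$.

\begin{lemma}\label{L:orth}
Suppose that $\sum_k\rho_ks_ks'_k=0$ and that $s_ks'_k\ne0$ for at least one $k$.
Put $d_k=\rho_ks'_k$ and $d'_k=\rho_ks_k$.
Then $L(d,s)$ and $L(d',s')$ are orthogonal complements for \eqref{form}.
In particular, if $s'=s$, then $\langle X,X\rangle=0$ on $L(d,s)$.
\end{lemma}

\begin{proof}
By cyclic symmetry we may assume $s_1s_1'\neq0$. For $X\in L(d,s)$, the equations $A_3=A_2=0$ give
\[
s_1X_2=s_2X_1-\rho_3s_3'X_0,\qquad s_1X_3=s_3X_1+\rho_2s_2'X_0 .
\]
The same formulae hold for $Y\in L(d',s')$ with $s$ and $s'$ exchanged.
On substitution into \eqref{form} the terms in $X_0Y_1$ and $X_1Y_0$ cancel, and
\[
s_1s_1'\langle X,Y\rangle=\Bigl(\sum_k\rho_ks_ks_k'\Bigr)(\rho_2\rho_3X_0Y_0+X_1Y_1)=0 .
\]
Both spaces have dimension two, so each is the complement of the other.
\end{proof}

This gives our first result.

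\begin{theorem}\label{T:prod}
Let $f$ and $g$ solve \eqref{S} with coefficients $(d,s)$ and $(d',s')$, respectively, where
\begin{equation}\label{match}
d_ks_k=d'_ks'_k\ne0,\qquad k=1,2,3.
\end{equation}
Then $\tau=fg$ solves the dBKP equation \eqref{BKP} with $\rho_k=d_k/s'_k$.
In particular, the product of any two reflection symmetric solutions of \eqref{AKP} solves \eqref{BKP} with \eqref{rho}.
\end{theorem}

\begin{proof}
By \eqref{match} we have $d'_k=\rho_ks_k$, and $\sum\rho_ks_ks'_k=\sum d_ks_k=0$.
Lemma \ref{L:orth} gives $\langle X(f),X(g)\rangle=0$.
\end{proof}

\subsection{A converse}\label{sec-2-2}

The factors in Theorem \ref{T:prod} can be translated independently of each other.
We show that this property forces the symmetric dAKP systems.
Call $f$ \emph{nondegenerate} if it has no zeros and none of the six ratios $X_\mu(f)/X_\nu(f)$, $0\le\mu<\nu\le3$,
is constant. This excludes, for example, the gauge factors $c_1^{n_2n_3}c_2^{n_1n_3}c_3^{n_1n_2}$,
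which only change the coefficients of \eqref{BKP}.

\begin{lemma}\label{L:three}
Let $L\subset\mathbb C^4$ be a plane whose Pl\"ucker coordinates are all nonzero,
and let $Y,Y'$ be non-proportional vectors with nonzero entries. Then $\dim(L\circ Y+L\circ Y')\ge3$.
\end{lemma}

\begin{proof}
Otherwise $L$ is invariant under the diagonal matrix with entries $z_\mu=Y'_\mu/Y_\mu$.
This matrix multiplies the $(\mu,\nu)$ Pl\"ucker coordinate by $z_\mu z_\nu$.
So the six products $z_\mu z_\nu$ are equal, and hence all $z_\mu$ are equal, a contradiction.
\end{proof}

\begin{theorem}\label{T:conv}
Let $f,g,h$ be nondegenerate.
\begin{enumerate}
\item[(a)] The function $f(n)g(n+m)$ solves \eqref{BKP} for all $m\in\mathbb Z^3$ if and only if
$f$ and $g$ solve systems \eqref{S} whose coefficients satisfy \eqref{match} and $\rho_k=d_k/s'_k$.
\item[(b)] The function $f(n)g(n+m)h(n+m')$ cannot solve \eqref{BKP} for all $m,m'\in\mathbb Z^3$.
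\end{enumerate}
\end{theorem}

\begin{proof}
Let $V_f$ be the span of the vectors $X(f)(n)$, $n\in\mathbb Z^3$. Nondegeneracy gives $\dim V_f\geq2$.
If $\dim V_f=2$, it also shows that all Pl\"ucker coordinates of $V_f$ are nonzero.

(a) Sufficiency is Theorem \ref{T:prod}. Conversely, the hypothesis says that $V_f\perp V_g$.
Hence both spaces are planes and $V_g=V_f^\perp$. By \eqref{Pl}, $V_f=L(d,s)$ with all $d_k,s_k\ne0$.
Put $s'_k=d_k/\rho_k$ and $d_k'=\rho_ks_k$. Then \eqref{match} holds, and Lemma \ref{L:orth} gives $V_g=L(d',s')$.

(b) Suppose it does. Then $V_g\circ X(h)(n)\subset V_f^\perp$ for every $n$, and $\dim V_f^\perp\le2$.
So $V_g$ is a plane with nonzero Pl\"ucker coordinates.
Two non-proportional values of $X(h)$ now contradict Lemma \ref{L:three}.
\end{proof}

\begin{remark}
In case (a), Lemma \ref{L:three} shows that the vectors $X(f)(n)\circ X(g)(n+m)$ span a hyperplane.
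So dBKP is the only constant-coefficient linear relation among $X_0,\dots,X_3$ shared by this family of solutions.
Unlike the solutions in \cite{LNSZ}, the family satisfies no dAKP equation.
\end{remark}

\subsection{The hierarchy}\label{sec-2-3}

Let $\mathbf t=(t_1,t_3,\dots)$, $\xi(\mathbf t,z)=\sum_l t_lz^l$ and $[z^{-1}]=(z^{-1},z^{-3}/3,\dots)$.
For a formal power series $f(\mathbf t)$ put
\[
\Psi_f(z)=\mathrm e^{\xi(\mathbf t-\mathbf t',z)}f(\mathbf t-[z^{-1}])\,f(\mathbf t'+[z^{-1}]).
\]
Give $t_l,t_l'$ weight $l$ and $z$ weight $-1$. Each homogeneous part of $\Psi_f$ is then a Laurent series in $z$ of
nonnegative weight, so such expressions can be multiplied.
We use the standard bilinear identities (see e.g.\ \cite{Alex}).
The series $f$ is a KdV $\tau$ function if the odd part $O_f(z)$ of $\Psi_f(z)$ contains no negative powers of $z$.
A series $\tau$ is a BKP $\tau$ function if
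\begin{equation}\label{bil}
\mathrm{CT}\,\bigl\{\mathrm e^{\xi(\mathbf t-\mathbf t',z)}\tau(\mathbf t-2[z^{-1}])\,\tau(\mathbf t'+2[z^{-1}])\bigr\}
=\tau(\mathbf t)\tau(\mathbf t'),
\end{equation}
where CT denotes the constant term in $z$.
The following proof extends Alexandrov's argument \cite{Alex} for $g=1$.

\begin{theorem}\label{T:hier}
If $f$ and $g$ are KdV $\tau$ functions, then $\tau(\mathbf t)=f(\mathbf t/2)\,g(\mathbf t/2)$ is a BKP $\tau$ function.
\end{theorem}

\begin{proof}
At $(2\mathbf t,2\mathbf t')$ the expression in braces in \eqref{bil} is
\[
\Psi_f(z)\Psi_g(z)=\Psi_f(z)\Psi_g(-z)+2\Psi_f(z)O_g(z).
\]
In the first term the exponentials cancel. What remains is a series in $z^{-1}$ with constant term
$f(\mathbf t)f(\mathbf t')g(\mathbf t)g(\mathbf t')=\tau(2\mathbf t)\tau(2\mathbf t')$.
By parity, the second term has the same constant term as $2O_fO_g$.
This is zero, because both factors contain only positive powers of $z$.
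\end{proof}

In Miwa's coordinates, \eqref{bil} yields the higher order dBKP equations in every dimension.

\section{Explicit product solutions}\label{sec-3}

\subsection{Solitons and polynomials}

System \eqref{S} with \eqref{rat} has the soliton solutions \cite[Sec.~3]{LNSZ}
\begin{equation}\label{sol}
f=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\mu\in I}\eta_\mu
\prod_{\substack{\mu,\nu\in I\\ \mu<\nu}}\Bigl(\frac{q_\mu-q_\nu}{q_\mu+q_\nu}\Bigr)^2,\qquad
\eta_\mu=\eta_\mu^{(0)}\prod_{k=1}^3\Bigl(\frac{a_k+q_\mu}{a_k-q_\mu}\Bigr)^{n_k},
\end{equation}
as well as multiple pole and polynomial solutions. By Theorem \ref{T:prod} any two of these can be multiplied.

The factors may even have different spacing parameters. Put $a_k^\pm=a_k\pm\epsilon/a_k$ with $\epsilon$ generic. Then
\[
(a_k^+)^2-(a_k^-)^2=4\epsilon,\qquad \frac{a_i^+-a_j^+}{a_i^-+a_j^-}=\frac{a_i-a_j}{a_i+a_j}.
\]
The first relation gives \eqref{match}. By the second, if $f$ is built with $a^+_k$ and $g$ with $a_k^-$,
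then $fg$ solves \eqref{BKP} with the coefficients \eqref{rho}, which do not depend on $\epsilon$.

\subsection{Elliptic case}

Let $\sigma,\wp$ be the Weierstrass functions and $\Phi_a^b=\sigma(a+b)/(\sigma(a)\sigma(b))$.
For generic $a_k$ take
\begin{equation}\label{ell}
d_k=\Phi_{a_i}^{-a_j},\qquad s_k=\Phi_{a_i}^{a_j},\qquad\text{so that}\quad d_ks_k=\wp(a_i)-\wp(a_j).
\end{equation}
By \cite[Sec.~4]{LNSZ}, which builds on \cite{YN}, system \eqref{S} with \eqref{ell} is solved by
\begin{equation}\label{ellsol}
f=\sigma(\chi)\det\Bigl(\delta_{\mu\nu}+\eta^{(0)}_\mu\,\Phi_\chi^{q_\mu+q_\nu}
\prod_{k}\bigl(\Phi_{a_k}^{-q_\mu}/\Phi_{a_k}^{q_\nu}\bigr)^{n_k}\Bigr)_{\mu,\nu=1}^N,
\qquad \chi=\chi_0+\sum_kn_ka_k .
\end{equation}
The two elliptic dBKP equations of that paper are
\begin{subequations}
\begin{align}
d_1d_2d_3\,\tau\tau_{123}+\sum_kd_k\,s_is_j\,\tau_k\tau_{ij}&=0,\label{E1}\\
d_1d_2d_3\,\tau\tau_{123}+\sum_kd_k\,\wp(a_k)\,\tau_k\tau_{ij}&=0.\label{E2}
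\end{align}
\end{subequations}
Choose $R$ with $R^2=\wp(a_1)\wp(a_2)\wp(a_3)$, and define $b_1,b_2,b_3$ by $b_i+b_j=R/\wp(a_k)$.

\begin{theorem}\label{T:ell}
The product of two functions \eqref{ellsol}, with independent $N,\chi_0,q_\mu,\eta_\mu^{(0)}$, solves \eqref{E1}.
The product of a function \eqref{ellsol} and a function \eqref{sol} with spacing parameters $b_k$ solves \eqref{E2}.
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{T:prod} with $(d',s')=(d,s)$.
For the second, take $s'_k=b_i+b_j$ and $d'_k=b_i-b_j=s_j'-s_i'$.
Then $s_i's_j'=\wp(a_k)$, so $d_k's_k'=\wp(a_i)-\wp(a_j)$ and \eqref{match} holds.
Multiplying \eqref{BKP} with $\rho_k=d_k/s_k'$ by $s_1's_2's_3'$ gives \eqref{E2}.
\end{proof}

The solutions of \cite{LNSZ} are those of the second kind with second factor $1$.
The seed $\sigma(\chi)^2$ of \cite{SF} is the simplest solution of the first kind.

\section{The case of Q4}\label{sec-4}

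Let $p(\alpha)=\sqrt\kappa\,\sn\alpha$, where the modulus satisfies $\kappa^2\neq0,1$.
For lattice parameters $\alpha_1,\alpha_2,\alpha_3$ put
\[
p_k=p(\alpha_k),\qquad P_k=\cn\alpha_k\dn\alpha_k,\qquad r_k=p(\alpha_i-\alpha_j),\qquad \omega_k=p_ip_jr_k .
\]
We assume that all $p_k$ and $r_k$ are finite and nonzero. In Hietarinta's Jacobi form \cite{Hie}, Q4 is the system
$Q_k(u,u_i,u_j,u_{ij})=0$, $k=1,2,3$, where
\begin{equation}\label{Q4}
Q_k(x,y,z,w)=p_i(xy+zw)-p_j(xz+yw)-r_k(xw+yz)+\omega_k(1+xyzw).
\end{equation}
It is consistent around the cube \cite{ABS}: generic values $u,u_1,u_2,u_3$ extend uniquely to a solution on all six faces.
It has the symmetries
\begin{equation}\label{Klein}
Q_k(x,y,z,w)=Q_k(y,x,w,z)=Q_k(z,w,x,y).
\end{equation}

\subsection{Three-term identities}

We need two classical identities for $\sn$, whose proof we recall.

\begin{lemma}\label{L:sn}
$\ \sum_k\omega_k+r_1r_2r_3=0\ $ and $\ \sum_kp_kr_k+p_1p_2p_3\,r_1r_2r_3=0$.
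\end{lemma}

\begin{proof}
The first expression is an elliptic function of $\alpha_1$ with periods $2K$ and $2\mathrm iK'$.
For generic $\alpha_2,\alpha_3$ it has at most simple poles, at $\mathrm iK'$, $\alpha_2+\mathrm iK'$ and $\alpha_3+\mathrm iK'$.
Since $p(\alpha\pm\mathrm iK')=1/p(\alpha)$, the residue at the first point is proportional to $p_2/p(-\alpha_2)+1=0$.
At the other two it is proportional to $1+r_1/p(\alpha_3-\alpha_2)=0$.
So the function is constant, and it vanishes at $\alpha_1=0$.
Shifting all $\alpha_k$ by $\mathrm iK'$ replaces $p_k$ by $1/p_k$ and gives the second identity.
\end{proof}

Let $\beta(x,y)$ be one of the four polynomials $x-\theta y$ and $1-\theta xy$, $\theta=\pm1$.
We associate with it constants $c_k=c_k^\beta$ as follows:
\begin{equation}\label{c}
\begin{array}{lll}
\beta=x-\theta y:& t_k=-\theta r_k/p_k,& c_k=e_k,\\[2pt]
\beta=1-\theta xy:& t_k=-\theta r_kp_k,& c_k=p_ke_k,
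\end{array}
\qquad (e_1,e_2,e_3)=(1-t_2,\ 1+t_1,\ 1+t_1t_2).
\end{equation}
From now on we assume that all twelve numbers $c^\beta_k$ are nonzero, which holds for generic $\alpha_k$.
In each case Lemma \ref{L:sn} says that $t_1+t_2+t_3+t_1t_2t_3=0$. It follows that
\begin{equation}\label{te}
t_ke_k=e_i-e_j,\qquad\text{and hence}\qquad \sum_kt_ke_k=\sum_kt_ke_k^2=0 .
\end{equation}

\begin{lemma}\label{L:corner}
For each of the four $\beta$ we have $\sum_kc_k^2\omega_k=0$.
Moreover, if $Q_k(x,y_i,y_j,w_k)=0$ for $k=1,2,3$, then
\begin{equation}\label{corner}
\sum_kc_k\,\partial_wQ_k(x,y_i,y_j)\,\beta(y_k,w_k)=0 .
\end{equation}
\end{lemma}

\begin{proof}
In all cases $c_k^2\omega_k=-\theta p_1p_2p_3\,t_ke_k^2$, so the first claim follows from \eqref{te}.

Let $\beta=x-\theta y$. With $m_k=xy_k+\theta y_iy_j$ and $m_0=1+\theta xy_1y_2y_3$,
\[
G_k\doteq Q_k(x,y_i,y_j,\theta y_k)=p_im_i-p_jm_j-\theta r_km_k+\omega_km_0 .
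\]
In $\sum_l c_lG_l$ the coefficient of $m_k$ is $p_k(t_ke_k-e_i+e_j)$,
and that of $m_0$ is $-\theta p_1p_2p_3\sum_l t_le_l$.

Let $\beta=1-\theta xy$. With $m_k=xy_iy_j+\theta y_k$ and $m_0=y_1y_2y_3+\theta x$,
\[
G_k\doteq y_kQ_k(x,y_i,y_j,\theta/y_k)=p_im_j-p_jm_i+\theta\omega_km_k-r_km_0 .
\]
In $\sum_l c_lG_l$ the coefficient of $m_k$ is $p_ip_j(e_i-e_j-t_ke_k)$, and that of $m_0$ is $\theta\sum_l t_le_l$.

By \eqref{te}, $\sum_kc_kG_k=0$ in both cases.
Finally, $Q_k(x,y_i,y_j,w)=(w-w_k)\,\partial_wQ_k$ for all $w$, so $G_k=\theta\,\beta(y_k,w_k)\,\partial_wQ_k$.
\end{proof}

By \eqref{Klein}, the lemma applies at every vertex $v$ of a cube on which Q4 holds.
There $x=u(v)$, and $y_k$ is the value at the neighbour of $v$ in direction $k$.
The value $w_k$ sits diagonally opposite $v$ in the $(i,j)$-face through $v$.
Note that $y_k$ and $w_k$ sit at antipodal vertices of the cube.

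\subsection{The $\tau$ functions}

Define the biquadratics $h_k(x,y)=p_k(1+x^2y^2)-(x^2+y^2-2P_kxy)/p_k$. They satisfy \cite{ABS}
\begin{equation}\label{biq}
\partial_zQ_k\,\partial_wQ_k-Q_k\,\partial_z\partial_wQ_k=-\omega_kh_i(x,y),\qquad
\partial_yQ_k\,\partial_wQ_k-Q_k\,\partial_y\partial_wQ_k=\omega_kh_j(x,z).
\end{equation}
Indeed, the first left-hand side equals $(p_jx+r_ky)(p_jy+r_kx)-p_i^2(xy+p_jr_k)(1+p_jr_kxy)$,
and one applies Euler's addition formula $p_j^2+r_k^2+2P_ip_jr_k=p_i^2(1+p_j^2r_k^2)$.
Exchanging $(\alpha_i,y)$ with $(\alpha_j,z)$ changes the signs of $Q_k$ and $\omega_k$ and gives the second identity.

A solution $u:\mathbb Z^3\to\mathbb C$ is \emph{nonsingular} if $h_k(u,u_k)\ne0$ on every edge.
Fix arbitrary nonzero $\rho_1,\rho_2,\rho_3$, for example \eqref{rho}, and choose $\gamma_k$ with
\[
\gamma_k^2=\rho_k\omega_k .
\]
Up to a gauge factor, the function $g$ in the next lemma is the $\tau$ function of \cite{AN} and \cite[Prop.~4.1]{Atk}.
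We include a proof, since it fixes signs that are needed later.

\begin{lemma}\label{L:tau}
For every nonsingular solution of Q4 there are nowhere vanishing functions $U$ and $g$ such that
\begin{equation}\label{tau}
UU_k=h_k(u,u_k),\qquad \frac{g\,g_{ij}}{g_ig_j}=F_k\doteq\frac{\partial_wQ_k(u,u_i,u_j)}{\gamma_kU}.
\end{equation}
The nonzero values of $g$ on the coordinate axes can be prescribed freely.
\end{lemma}

\begin{proof}
By \eqref{biq} and \eqref{Klein}, both $h_i(u,u_i)h_i(u_j,u_{ij})$ and $h_j(u,u_j)h_j(u_i,u_{ij})$ equal
$\omega_k^{-2}$ times the product of the four first derivatives of $Q_k$.
Their equality is the compatibility condition for $U$. It also shows that these derivatives are nonzero.

For a vertex $v$ of an $(i,j)$-face, let $M_k(v)$ be the derivative of $Q_k$ with respect to the value at the opposite
vertex of the face, divided by $U(v)$. By \eqref{biq}, the product of $M_k$ over the two ends of an edge is
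$-\omega_k$ for an edge in direction $i$, and $\omega_k$ for an edge in direction $j$.
So at the vertices carrying $u,u_i,u_j,u_{ij}$ the values of $M_k$ are, respectively,
\begin{equation}\label{M}
\gamma_kF_k,\qquad -\frac{\omega_k}{\gamma_kF_k},\qquad \frac{\omega_k}{\gamma_kF_k},\qquad -\gamma_kF_k .
\end{equation}
Let $E_k$ be the shift in $n_k$. Apply \eqref{corner} at the vertices of a cube that carry $u$ and $u_{123}$.
Each $\beta$ is symmetric or antisymmetric. Hence both $(F_k)$ and $(E_kF_k)$ solve the linear equations
\begin{equation}\label{lin}
\sum_kc_k^\beta\gamma_k\,\beta(u_k,u_{ij})\,Z_k=0
\end{equation}
for $(Z_1,Z_2,Z_3)$.

For generic $u,u_1,u_2,u_3$, the two equations with $\beta=x\pm y$ are independent.
To see this, write $c^\pm_k$ for their constants and consider the minor
\[
c_3^+c_1^-(u_3+u_{12})(u_1-u_{23})-c_1^+c_3^-(u_1+u_{23})(u_3-u_{12}).
\]
At $u=0$ we have $u_{ij}=r_k(u_iu_j-p_ip_j)/(p_iu_j-p_ju_i)$, so $u_{12}$ has a pole along $p_1u_2=p_2u_1$.
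The coefficient of $u_{12}$ in the minor is $c_3^+c_1^-(u_1-u_{23})+c_1^+c_3^-(u_1+u_{23})$.
It does not vanish identically along this pole, because $u_{23}$ varies with $u_3$ and the constants are nonzero.

So for generic data $(F_k)$ and $(E_kF_k)$ are proportional, that is, $E_kF_k/F_k$ does not depend on $k$.
The function $U$ cancels from this statement.
By consistency around the cube, any nonsingular cube is a limit of generic ones, so the statement always holds.

This is the compatibility condition for $g$. Explicitly, it allows us to solve $E_iV_k/V_k=F_j$, $E_jV_k/V_k=F_i$
in each plane $n_k=\text{const}$. Then $E_iV_j/V_j=E_jV_i/V_i$, so $V_k=g_k/g$ for some $g$.
Finally, $g$ may be multiplied by nonzero functions of a single $n_k$.
\end{proof}

\subsection{dAKP}

Put $f=ug$ and $\phi=(f,g)$. Each $\beta$ defines a bilinear form $\beta(\phi,\phi')=gg'\beta(u,u')$.
These are $fg'\mp gf'$ and $gg'\mp ff'$, and they form a basis of the bilinear forms on $\mathbb C^2$. Define
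\[
X^\beta=\bigl(\beta(\phi_{123},\phi),\ \beta(\phi_1,\phi_{23}),\ \beta(\phi_2,\phi_{13}),\ \beta(\phi_3,\phi_{12})\bigr)
\]
and
\begin{equation}\label{ds}
d_k^\beta=c_k^\beta\gamma_k,\qquad s_k^\beta=c_k^\beta\omega_k/\gamma_k .
\end{equation}
Then $d^\beta_k=\rho_ks^\beta_k$, and $\sum_kd^\beta_ks_k^\beta=0$ by Lemma \ref{L:corner}.

\begin{theorem}\label{T:Q4A}
\begin{enumerate}
\item[(a)] Let $u$ be a nonsingular solution of Q4, let $g$ be given by \eqref{tau}, and let $f=ug$.
Then the four vectors $X^\beta$ satisfy the symmetric dAKP systems \eqref{S} with coefficients \eqref{ds}.
\item[(b)] There is a proper algebraic subset $\Sigma\subset\mathbb C^3$, depending only on the parameters,
with the following property. Suppose that $(f,g)$ satisfies these four systems on a cube,
that $g\ne0$ at its vertices, and that $u=f/g$ has $(u_1,u_2,u_3)\notin\Sigma$.
Then $u$ satisfies Q4 on all six faces.
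\end{enumerate}
\end{theorem}

\begin{proof}
(a) Multiplying \eqref{lin} with $Z_k=F_k$ by $g_1g_2g_3/g$ gives \eqref{S-a}.
Next apply \eqref{corner} at the vertex carrying $u_k$. By \eqref{M}, up to an overall nonzero factor it reads
\[
c_k\gamma_k(E_kF_k)\,\beta(u_{123},u)+\frac{c_i\omega_i}{\gamma_iF_i}\,\beta(u_j,u_{ik})
-\frac{c_j\omega_j}{\gamma_jF_j}\,\beta(u_i,u_{jk})=0 .
\]
Multiplication by $g\,g_{ik}g_{jk}/g_k$ turns $E_kF_k$, $1/F_i$ and $1/F_j$ into $gg_{123}$, $g_jg_{ik}$ and $g_ig_{jk}$.
The result is \eqref{S-b}.

(b) Fix $\phi_1,\phi_2,\phi_3$. The four equations \eqref{S-a} are linear in
$(\phi_{23},\phi_{13},\phi_{12})\in\mathbb C^6$.
Suppose that they satisfy a linear dependence with coefficients $\nu=(\nu_\beta)\in\mathbb P^3$.
Then $\phi_k$ lies in the left kernel of $B_k=\sum_\beta\nu_\beta c_k^\beta\beta$ for each $k$.
Since $c_k^\beta\ne0$, the map $\nu\mapsto B_k$ is a linear isomorphism, and in particular $B_k\neq0$.
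So $\nu$ lies on the quadric surface $\det B_1=0$, and $\nu$ determines $(u_1,u_2,u_3)$.
Such triples therefore lie in a proper algebraic subset $\Sigma$.
Outside $\Sigma$, the solutions of the four equations form a two-dimensional space $W$.
The four equations $A_1=0$ then express all $\beta(\phi_{123},\phi)$,
and hence the tensor $\phi_{123}\otimes\phi$, as linear functions on $W$.

Generic initial data generate a nonsingular Q4 cube.
Enlarge $\Sigma$ so that, outside it, this holds for the data $(x,u_1,u_2,u_3)$ with all but finitely many $x$.
By (a), each such cube gives a solution of the four systems with the prescribed $\phi_1,\phi_2,\phi_3$
and with any nonzero value of $g$ at the base vertex.
Changing that value rescales the corresponding point of $W$.
Changing $x$ changes its direction, since $u_{12}$ is a nonconstant M\"obius function of $x$.
So these points are dense in $W$.

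Approximate the point of $W$ given by $(f,g)$ by such points.
Then the vectors $\phi_{ij}$ and the tensor $\phi_{123}\otimes\phi$ converge to those of $(f,g)$.
As $g\neq0$ at the vertices, all eight values of $u$ converge, and Q4 holds in the limit.
\end{proof}

\subsection{dBKP}

The four planes $L(d^\beta,s^\beta)$ have the same ratios $d_k^\beta/s_k^\beta=\rho_k$.
They are therefore isotropic for the same form \eqref{form}, and this leads to dBKP.

\begin{theorem}\label{T:Q4B}
Let $u$ be a nonsingular solution of Q4, let $g$ be given by \eqref{tau}, and let $f=ug$. Then each of
\[
\tau^0=fg,\qquad \tau^+=g^2+f^2,\qquad \tau^-=g^2-f^2
\]
solves the dBKP equation \eqref{BKP}. They satisfy $(\tau^+)^2=(\tau^-)^2+4(\tau^0)^2$,
and $u=2\tau^0/(\tau^++\tau^-)$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:Q4A}(a) and Lemma \ref{L:orth} with $s=s'=s^\beta$,
we have $\langle X^\beta,X^\beta\rangle=0$ for all four $\beta$.
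Apply the identities
\begin{align*}
4xy&=(x+y)^2-(x-y)^2,\\
(1+x^2)(1+y^2)&=(1+xy)^2+(x-y)^2,\\
(1-x^2)(1-y^2)&=(1-xy)^2-(x-y)^2
\end{align*}
to the values of $u$ at each pair of antipodal vertices.
They express $X(\tau^0)$ and $X(\tau^\pm)$ as constant linear combinations of the vectors $X^\beta\circ X^\beta$.
The left-hand side of \eqref{BKP} is the same combination of the numbers $\langle X^\beta,X^\beta\rangle$,
so it vanishes. The last two formulae are immediate.
\end{proof}

\begin{remark}
Theorem \ref{T:Q4B} is not a case of Theorem \ref{T:prod}.
By \eqref{tau}, $X_1(g),X_2(g),X_3(g)$ are proportional to the polynomials $\partial_wQ_k(u,u_i,u_j)/\gamma_k$.
These have distinct cubic terms $\omega_kuu_iu_j/\gamma_k$ and are linearly independent.
So Q4 implies no dAKP equation for $g$ alone, which is why the pair $(f,g)$ is needed.
\end{remark}

\begin{remark}
Apart from the integration of $U$ and $g$, the proofs involve one cube at a time.
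That integration works in the same way on $\mathbb Z^D$, $D\ge3$, once $\rho$ and $\gamma$ are indexed
antisymmetrically by pairs of directions. So Theorem \ref{T:Q4B} holds for every triple of directions of $\mathbb Z^D$.
For the ABS equations other than Q4 and A2, \cite[Prop.~4.2]{Atk} supplies a solution of \eqref{S},
and Theorem \ref{T:prod} applies to it. Thus every equation of the ABS list gives solutions of dBKP.
\end{remark}

\section{Concluding remarks}\label{sec-5}

Symmetric dAKP systems are planes in $\mathbb C^4$, and the dBKP equation expresses their orthogonality.
For two independent $\tau$ functions this gives the product rule, which can be seen as an instance of
$\mathfrak{so}_4\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
For the coupled $\tau$ functions of Q4 it gives three solutions of dBKP.
This supplies the link with the ABS list suggested in \cite{LNSZ}, in the case left open by \cite{WZM,Atk}.
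The use of several bilinear forms in a pair $(f,g)$ resembles the bilinear treatment of the
Landau--Lifshitz equation \cite{DJKM}.

Two questions remain. Theorem \ref{T:conv} assumes that the factors translate independently,
and we have not classified factorised solutions without that assumption.
We also do not know which other solutions are admitted by three dBKP equations with the quadratic constraint of
Theorem \ref{T:Q4B}.

\end{document}
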